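# Exponential clustering from the three-lines theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Hastings–Koma theorem that a spectral gap implies decay of ground-state correlations. It covers spins and fermions, exponential and power-law interactions, and nearly degenerate ground states of any multiplicity, with the original decay exponent. It uses no time evolution, path expansion, Fourier transform or filter function. Locality comes from one linear inequality for a resolvent, and decay comes from one application of Hadamard's three-lines theorem.

## 1. The theorem

### Setting

Let $(\Lambda,d)$ be a finite metric space carrying a spin or fermion system with a finite-dimensional Hilbert space. Let
$$H=\sum_{\emptyset\ne Z\subset\Lambda}h_Z ,$$
where $h_Z$ is self-adjoint, supported in $Z$, and even in the fermionic case. Thus $h_Z$ commutes with every operator supported outside $Z$.

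**Interactions.** Let $F$ be positive and nonincreasing, with $F(0)=1$. We assume that one of the following holds for all $x,y\in\Lambda$.

* **(I)** $\sum_{Z\ni x,y}\|h_Z\|\le\lambda_0F(d(x,y))$ and $\sum_zF(d(x,z))F(d(z,y))\le p_0F(d(x,y))$. In this case put $v=2\lambda_0p_0$.
* **(II)** $\sum_{Z\ni x}\|h_Z\|\,|Z|/F(\operatorname{diam}Z)\le s_1$, and $F(s+t)\ge F(s)F(t)$ for $s,t\ge0$. In this case put $v=2s_1$.

These conditions cover all four assumptions of Hastings and Koma [1], and $v$ is the constant in their Lieb–Robinson bound.

* Their Assumption 2.1 is (I) with $F(r)=(1+r)^{-\eta}$.
* Their Assumptions 2.2 and 2.4 are (II) with $F(r)=(1+r)^{-\eta}$ and $F(r)=e^{-\mu r}$, respectively.
* Their Assumption 2.3 asks that $\sum_{Z\ni x,y}\|h_Z\|=O(e^{-\mu'd(x,y)})$ for some $\mu'>\mu$, and that $\sum_y(1+d(x,y))^{-\eta}\le N$ uniformly. This gives (I) with $F(r)=e^{-\mu r}(1+r)^{-\eta}$ and $p_0=2^{\eta+1}N$. Indeed, $d(x,z)+d(z,y)\ge d(x,y)$, and one of the two summands is at least $d(x,y)/2$.

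**Gap.** The lowest $q$ eigenvalues of $H$ lie in $[E_0,E_0+\delta]$, and every other eigenvalue exceeds each of them by at least $\Delta>0$. Let $P$ be the spectral projection onto these $q$ eigenvalues. A *ground state* is any state $\langle\cdot\rangle$ with $\langle P\rangle=1$. One example is $\langle\cdot\rangle_0=q^{-1}\operatorname{Tr}(P\,\cdot)$. Put
$$\theta=\frac1{1+2v/\Delta}.$$

**Observables.** The operators $A$ and $B$ are supported in disjoint nonempty sets $X$ and $Y$ at distance $r$. They satisfy $AB=\sigma BA$, with $\sigma=1$ (a bosonic pair) or $\sigma=-1$ (a fermionic pair).

### Statement

**Theorem 1.** For every ground state,
$$\Big|\langle AB\rangle-\tfrac12\langle APB+\sigma BPA\rangle\Big|\le4\,\|A\|\,\|B\|\,\Big(|X||Y|F(r)+\frac\delta v\Big)^{\theta}.\tag{1}$$

The uniform gap hypothesis of [1] concerns a sequence of volumes with $F,v,\Delta$ fixed and $\delta\to0$. Let $\omega$ be a weak\* limit of ground states. As in [1], $\omega(APB)$ denotes the limit of $\langle APB\rangle$. Passing to the limit in (1) gives their main theorem.

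**Corollary 2** (Hastings–Koma [1, Theorems 2.6 and 2.8, Corollary 2.7]). With $C=4\|A\|\|B\|(|X||Y|)^\theta$,
$$\Big|\omega(AB)-\tfrac12\big[\omega(APB)+\sigma\,\omega(BPA)\big]\Big|\le C\times\begin{cases}(1+r)^{-\eta/(1+2v/\Delta)}&\text{for power-law interactions,}\\ e^{-\mu r/(1+2v/\Delta)}&\text{for exponential interactions.}\end{cases}$$
If $\sigma=-1$ and $\omega$ is a limit of the states $\langle\cdot\rangle_0$, the same bound holds for $|\omega(AB)|$.

The last assertion holds because $\langle APB\rangle_0=\langle BPA\rangle_0$. Section 4 also recovers the application in [1] to self-similar systems.

## 2. Earlier proofs, and what is new

For relativistic theories, exponential clustering has a complex-analytic proof by Fredenhagen [2]. The lattice theorem is due to Hastings [3], with rigorous general versions by Nachtergaele and Sims [4] and by Hastings and Koma [1]. I know of two methods that handle general interactions. Both start from a Lieb–Robinson bound [5].

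1. **Gaussian filtering** [1, 3, 4]. One integrates the time-dependent commutator against $e^{-\alpha t^2}/(t+i0)$ and shows that the Fourier transform of this kernel approximates a step function. One then splits the time integral and balances the errors by choosing $\alpha$ and the splitting time. The shortest accounts I know are [6, 7], which give the argument for a unique ground state, and [8, Theorem 6.1], which treats exact degeneracy.

2. **Subharmonicity**, due to Wang and Hazzard [9]. One bounds the Laplace transform of the commutator by splitting the time integral. One then integrates the logarithm of this bound around a circle, after a conformal map. This gives the best general exponent I know, $\frac2\pi\arcsin\tanh\frac{\pi\Delta}{2v}$ in place of $\theta$, up to a factor polynomial in $\log(1/F(r))$. Degenerate ground states are averaged with equal weights.

The Lieb–Robinson bound is usually proved by iterating an integral inequality and summing over paths. Braester, Luo, Peykanu and Solomakha [10] recently replaced the path counting by a Combes–Thomas estimate and a contour integral. Sharper clustering bounds are known for special classes, such as frustration-free systems [11] and two-body power-law interactions with $\eta$ greater than twice the dimension [12].

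**What is new** is the proof below, together with the explicit finite-volume bound (1), which does not depend on $q$. The proof simplifies both halves of the usual argument.

* The dynamical half is replaced by the inequality $aM\le2+vM$ for a single number $M$ (Lemma 3). There is no differential equation, iteration or series.
* The analytic half is replaced by the three-lines theorem, applied to one explicit function (Lemma 4). No step function is approximated, no integral is split, and no errors are balanced. The exponent $\theta$ is the reciprocal of the width of the strip.

Two ideas are borrowed. Removing the terms of $H$ that commute with an observable is the basic step in the Lieb–Robinson proofs of [1, 3]. Using analyticity in the frequency variable across the gap is the idea of [9]. I do not claim the sharper exponent of [9].

Beyond linear algebra and elementary functions, the proof needs only the maximum modulus principle.

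## 3. Proof of Theorem 1

Normalize $\|A\|=\|B\|=1$, and write $[S,T]_\tau=ST-\tau TS$.

### 3.1 The resolvent is local

Let $w\in\mathbb C$ and $a=|\operatorname{Re}w|>0$. For self-adjoint $K$, define a linear map on operators by
$$L_KT=wT-i[K,T].$$
It satisfies the standard dissipativity inequality
$$\|L_KT\|\ge a\|T\|.\tag{2}$$
To see this, take unit vectors with $T\xi=\|T\|\xi'$ and $T^*\xi'=\|T\|\xi$. Then $\langle\xi',[K,T]\xi\rangle$ is real, so $\langle\xi',(L_KT)\xi\rangle$ has real part $\|T\|\operatorname{Re}w$. In particular, $L_K$ is invertible.

We use the decay of the interaction only through a weight $\varphi:\Lambda\to(0,\infty)$. Writing $\varphi(Z)=\sum_{z\in Z}\varphi(z)$, we need
$$\varphi\ge1\text{ on }Y,\qquad\varphi(X)\le|X||Y|F(r),\qquad\sum_{Z\ni x}\|h_Z\|\,\varphi(Z)\le\frac v2\,\varphi(x).\tag{3}$$
Under (I), take $\varphi(x)=\sum_{y\in Y}F(d(x,y))$. The last sum in (3) is then at most $\lambda_0\sum_zF(d(x,z))\varphi(z)\le\lambda_0p_0\varphi(x)$.

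Under (II), take $\varphi(x)=F(d(x,Y))$. Then $\varphi(z)F(\operatorname{diam}Z)\le\varphi(x)$ for $x,z\in Z$, so the sum is at most $s_1\varphi(x)$. The first two conditions in (3) are clear in both cases.

**Lemma 3.** If $a>v$ and $L_HW=B$, then
$$\|[A,W]_\sigma\|\le\frac{2v\,\varphi(X)}{a(a-v)}.$$

*Proof.* Let $M\ge0$ be the least number such that $\|[h_Z,W]\|\le M\|h_Z\|\varphi(Z)$ for all $Z$. It is finite because $\Lambda$ is finite.

Let $O$ be supported in $U$, and put $V=\sum_{Z\cap U\ne\emptyset}h_Z$. By (3), $\|[V,W]\|\le\frac v2M\varphi(U)$. Since $L_{H-V}W=B+i[V,W]$ and $O$ commutes with $H-V$,
$$L_{H-V}[O,W]_\tau=\big[O,\,B+i[V,W]\big]_\tau\qquad(\tau=\pm1).$$
Hence, by (2),
$$a\,\|[O,W]_\tau\|\le\|[O,B]_\tau\|+vM\|O\|\,\varphi(U).\tag{4}$$

First take $O=h_U$ and $\tau=1$. The commutator $[h_U,B]$ vanishes unless $U$ meets $Y$, in which case $\varphi(U)\ge1$. So its norm is at most $2\|h_U\|\varphi(U)$. As $U$ is arbitrary, (4) gives
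$$aM\le2+vM,$$
that is, $M\le2/(a-v)$. Now take $O=A$ and $\tau=\sigma$ in (4), and use $[A,B]_\sigma=0$. ∎

### 3.2 Three lines

We use Hadamard's theorem in the following form.

> If $u$ is holomorphic with $|u|\le1$ on $\operatorname{Re}\zeta>0$, and $|u|\le\kappa$ on the line $\operatorname{Re}\zeta=1/\theta$, where $\kappa>0$, then $|u(1)|\le\kappa^\theta$.

To prove it, apply the maximum principle to $u(\zeta)\kappa^{-\theta\zeta}/(1+s\zeta)$ on the strip $0<\operatorname{Re}\zeta<1/\theta$, and let $s\downarrow0$.

**Lemma 4.** Let $\varepsilon>0$, and consider a finite sum
$$g(w)=\sum_jc_j\frac{E_j}{w^2+E_j^2},\qquad E_j\ge\Delta,\qquad\sum_j|c_j|\le1 .$$
If $|g(w)|\le\varepsilon v/(\operatorname{Re}w-v)^2$ whenever $\operatorname{Re}w>v$, then $|\sum_jc_j|\le4\varepsilon^\theta$.

*Proof.* Multiplying by a phase, we may assume $S=\sum_jc_j\ge0$. We may also replace each $c_j$ by its real part, since this replaces $g(w)$ by $\frac12\big(g(w)+\overline{g(\bar w)}\big)$. Put
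$$f(w)=\sum_jc_j\Big(\frac12-\frac1\pi\arctan\frac w{E_j}\Big).$$
The principal arctangent is holomorphic off $\{iy:y\in\mathbb R,\ |y|\ge1\}$, and its real part lies in $(-\frac\pi2,\frac\pi2)$. Hence $f$ is holomorphic on
$$\Omega=\mathbb C\setminus\{iy:y\in\mathbb R,\ |y|\ge\Delta\},$$
with $|\operatorname{Re}f|\le1$ and $f(0)=S/2$. Also $f'=-g/\pi$, and $f(w+s)\to0$ as $s\to+\infty$. Integrating horizontally gives
$$|f(w)|\le\frac{\varepsilon v}{\pi(\operatorname{Re}w-v)}\qquad(\operatorname{Re}w>v).\tag{5}$$

Substitute $w=\frac\Delta2(\zeta-\zeta^{-1})$ with $\operatorname{Re}\zeta>0$. Then
$$\operatorname{Re}w=\tfrac\Delta2\big(1-|\zeta|^{-2}\big)\operatorname{Re}\zeta .$$
This vanishes only when $|\zeta|=1$, and then $|w|=\Delta|\operatorname{Im}\zeta|<\Delta$. So $w$ always lies in $\Omega$. On the line $\operatorname{Re}\zeta=1/\theta$ we have
$$\operatorname{Re}w\ge\frac\Delta2\cdot\frac{1-\theta^2}\theta=v(1+\theta),$$
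and there (5) gives $|f|\le\varepsilon/(\pi\theta)$.

On the strip $|\operatorname{Re}z|\le1$, both $\sinh z$ and its derivative are bounded by $\cosh1$. Therefore the function
$$u(\zeta)=\frac{\sinh f(w(\zeta))}{\cosh1}$$
satisfies $|u|\le\min(1,|f|)$. Since $w(1)=0$, the three-lines theorem gives
$$\frac S2\le\sinh\frac S2\le\Big(\frac\varepsilon{\pi\theta}\Big)^\theta\cosh1\le2\varepsilon^\theta .$$
The last step uses $(\pi\theta)^{-\theta}\le e^{1/(\pi e)}<1.2$ and $\cosh1<1.6$. ∎

### 3.3 Conclusion

Put $\varepsilon=\varphi(X)+\delta/v$, and let $a=|\operatorname{Re}w|>v$. Write $H-E_0=K+D$, where
$$K=(H-E_0)(1-P)=\sum_jE_jP_j,\qquad D=(H-E_0)P .$$
Here $E_j\ge\Delta$, the spectral projections $P_j$ sum to $1-P$, and $0\le D\le\delta$.

Let $W=L_H^{-1}B$ and $W'=L_K^{-1}B$. Then $L_H(W-W')=i[D-\frac\delta2,W']$, so two applications of (2) give $\|W-W'\|\le\delta/a^2$. By Lemma 3, the function $G(w)=\langle[A,W']_\sigma\rangle$ satisfies
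$$|G(w)|\le\frac{2v\varphi(X)}{a(a-v)}+\frac{2\delta}{a^2}\le\frac{2\varepsilon v}{(a-v)^2}.\tag{6}$$

Since $KP=PK=0$, the equation $L_KW'=B$ gives $(w-iK)W'P=BP$ and $PW'(w+iK)=PB$. The state is supported on $P$, so
$$G(w)=\langle A(w-iK)^{-1}B\rangle-\sigma\langle B(w+iK)^{-1}A\rangle .$$
Therefore
$$\frac{G(w)+G(-w)}{4i}=\sum_jc_j\frac{E_j}{w^2+E_j^2},\qquad c_j=\tfrac12\langle AP_jB+\sigma BP_jA\rangle.\tag{7}$$

By Cauchy–Schwarz,
$$\sum_j|\langle AP_jB\rangle|\le\sum_j\langle AP_jA^*\rangle^{1/2}\langle B^*P_jB\rangle^{1/2}\le1,$$
and likewise with $A$ and $B$ exchanged. Thus $\sum_j|c_j|\le1$. By (6), Lemma 4 applies to (7) and gives $|\sum_jc_j|\le4\varepsilon^\theta$. Finally, $\sigma BA=AB$ implies
$$\sum_jc_j=\langle AB\rangle-\tfrac12\langle APB+\sigma BPA\rangle .$$
Since $\varphi(X)\le|X||Y|F(r)$, this proves Theorem 1. ∎

## 4. Complements

Nothing in this section is needed for Theorem 1 or Corollary 2.

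### 4.1 Other values of $v$

Lemma 3 is a resolvent counterpart of the Lieb–Robinson bound. For $\operatorname{Re}w>0$,
$$W=\int_0^\infty e^{-wt}\,e^{itH}Be^{-itH}\,dt,$$
and there is a similar formula for $\operatorname{Re}w<0$. Suppose a model is known to satisfy
$$\|[A,e^{itH}Be^{-itH}]_\sigma\|\le2\kappa\|A\|\|B\|\,(e^{v|t|}-1)$$
with some better constant $v$. Integration then gives Lemma 3 with $\kappa$ in place of $\varphi(X)$. So (1) holds with that $v$, and with $\kappa$ in place of $|X||Y|F(r)$.

### 4.2 The equal-weight state

For bosonic pairs in the state $\langle\cdot\rangle_0$, the term $\delta/v$ can be dropped:
$$|\langle AB\rangle_0-\langle APB\rangle_0|\le4\|A\|\|B\|\big(|X||Y|F(r)\big)^\theta.\tag{8}$$
To see this, normalize $A$ and $B$ and use $G(w)=\langle[A,W]\rangle_0$, with $W$ in place of $W'$. Lemma 3 gives (6) with $\varepsilon=\varphi(X)$.

Work in an eigenbasis of $H$ with eigenvalues $e_1\le e_2\le\cdots$. The terms with both indices at most $q$ cancel, leaving
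$$G(w)=\frac1q\sum_{m\le q<n}\Big(\frac{A_{mn}B_{nm}}{w-i(e_n-e_m)}-\frac{B_{mn}A_{nm}}{w+i(e_n-e_m)}\Big).$$
Thus (7) holds with energies $e_n-e_m\ge\Delta$ and coefficients $(A_{mn}B_{nm}+B_{mn}A_{nm})/2q$. These coefficients sum to $\langle AB\rangle_0-\langle APB\rangle_0$, and their absolute values sum to at most $1$. Lemma 4 gives (8).

### 4.3 Self-similar systems

Hastings and Koma deduce from clustering that, in self-similar systems, certain bosonic correlations decay without any subtraction. The short deduction below is theirs, and is included for completeness.

Let $A$ be bosonic. Let $A_0$ be $A$ or $A^*$, and let $A_j=R_j(A)$ for $1\le j\le q^2$, where the $R_j$ are \*-automorphisms fixing $H$. Call these operators *$L$-separated copies* if they are bosonic and their supports are at mutual distance at least $L>0$. As is implicit in [1], their supports have at most $k$ sites, with $k$ independent of $L$ and $\Lambda$.

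**Corollary 5** ([1, Theorems 2.10 and 4.1]). In the setting of Corollary 2, suppose that for each $\epsilon>0$ every sufficiently large volume contains $L$-separated copies of $A$, for some $L$, such that
$$q^3\Big(\max_{i\ne j}|\langle A_i^*A_j\rangle_0|+F(L)^\theta\Big)<\epsilon.\tag{9}$$
Then $|\omega(AB)|\le CF(r)^\theta$ for every bosonic $B$.

This form allows $q$ to grow, as in [1, Theorem 4.1]. In [1, Theorem 2.10], $q$ stays bounded, self-similarity supplies copies for every $L$, and their infinite-volume correlations are assumed to tend to $0$ as $L\to\infty$. So (9) holds there too.

*Proof.* The $q^2+1$ operators $PA_jP$ have equal Hilbert–Schmidt norms and lie in a space of dimension $q^2$. Take a nontrivial relation $\sum_j\alpha_jPA_jP=0$, and choose $i$ with $|\alpha_i|$ maximal. Taking the Hilbert–Schmidt inner product with $PA_iP$ gives
$$\|PAP\|_{\rm HS}^2\le\sum_{j\ne i}|\operatorname{Tr}(PA_i^*PA_j)|\le q^3\max_{j\ne i}|\langle A_i^*PA_j\rangle_0| .$$
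By (8) and (9), $\|PAP\|\to0$ as the volume grows. In any ground state, both $|\langle APB\rangle|$ and $|\langle BPA\rangle|$ are at most $\|PAP\|\|B\|$. Hence the subtracted terms in Corollary 2 vanish. ∎
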